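\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}
\title{The Complete Set of Local Conservation Laws for Two Lattice Hierarchies Associated with a Discrete Schr\"odinger Nonisospectral Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu and Xue attached two lattice hierarchies with $n$-dependent coefficients to a discrete Schr\"odinger nonisospectral problem and gave infinite sequences of conserved densities for them. All but finitely many of those densities contain an integral over the past of the solution. We determine all local conserved densities of every nonisospectral flow in both hierarchies, allowing arbitrary explicit dependence on $n$ and $t$. Each flow of the first hierarchy has an infinite family, which we give in closed form with its fluxes and prove to be complete. Each flow of the second hierarchy has exactly three, apart from one degenerate case which has five. Thus infinitely many local conservation laws exist precisely when the motion of the spectral parameter fixes $\lambda=0$.
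\end{abstract}

\section{Introduction}
Lattice equations with a time-dependent spectral parameter arise as master symmetries of integrable chains and in the theory of orthogonal polynomials. They have Lax pairs, but their spectrum moves, and so it is not clear which conservation laws they keep. We study this question for the discrete Schr\"odinger problem of Shabat \cite{Sh} and Boiti et al.\ \cite{Bo},
\begin{equation}
E\psi_n=U_n\psi_n,\qquad U_n=\begin{pmatrix}0&1\\ \lambda&q_n\end{pmatrix},\qquad Ef_n=f_{n+1}.
\end{equation}
Zhu and Xue \cite{ZX} derived two hierarchies from it, one with $\dot\lambda=a\lambda^{M+1}$, $M\ge0$, and one with $\dot\lambda=a\lambda^{1-M}$, $M\geq1$. We call their flows I$_M$ and II$_M$. Using the Riccati method (see \cite{TUW}), they found infinitely many conservation laws for each flow. For $a\neq0$, however, only $M+1$ of their densities for I$_M$, and none of those for II$_M$, are free of integrals $\int_0^t$. Densities containing such integrals exist for any lattice equation, since $\rho_n-\int_0^t\dot\rho_n\,dt$ is conserved whatever $\rho_n$ is.

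These flows are closely related to the Volterra hierarchy. Its nonisospectral extension is studied in \cite{MF,CHM} and its negative flows in \cite{PV,Ad}. Zhu and Tam \cite{ZT} treat nonisospectral negative and mixed Volterra flows, including conservation laws. On the side of classification, Enriquez and Feigin \cite{EF} computed the local integrals of the autonomous lattice sine-Gordon system, and Levi and Yamilov \cite{LY} gave integrability conditions for local three-point equations with $n$-dependent coefficients. We know of no result that determines all local conservation laws of a nonisospectral lattice hierarchy.

In this paper we do so for I$_M$ and II$_M$, for all $M$ and all real $a\ne0$. The answer is given in Theorems 1 and 2. Most of the work lies in proving completeness, because all flows except II$_1$ are nonlocal and the $n$-dependence of the densities is unrestricted.

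Several ideas are borrowed. Removing drift terms by polynomials in $t$ is a known device for symmetries of nonisospectral flows; see, e.g., \cite{CDZ}. Comparison of outermost derivatives is the basic tool of \cite{LY}. The vector fields of Lemma 3 are essentially the screening operators of \cite{EF}, and that lemma is a form of the homogeneity established there. All the facts we need are proved below.

\section{Two lattice hierarchies with $n$-dependent coefficients}
Throughout, $q_n>0$, $\Delta=E-1$, $\partial_k=\partial/\partial q_k$ and $u_n=1/(q_nq_{n+1})$. A superscript $(k)$ denotes the coefficient of $\lambda^k$. Let $\dot\lambda=\lambda r(\lambda)$ with $r=\sum r_k\lambda^k$, and take
\[
V_n=\begin{pmatrix}-F_n+\frac{2n-1}4r&G_{n-1}\\ \lambda G_n&F_n+\frac{2n+1}4r\end{pmatrix}.
\]
The zero curvature equation $\partial_tU_n+\lambda r\,\partial_\lambda U_n=V_{n+1}U_n-U_nV_n$ is then equivalent to
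\begin{equation}\label{zc}
F_n+F_{n+1}=q_nG_n,\qquad \dot q_n=\lambda(G_{n+1}-G_{n-1})+q_n\big(\Delta F_n+\tfrac r2\big).
\end{equation}

For the flow I$_M$ we take $r=a\lambda^M$, and $F_n,G_n$ polynomials of degree at most $M$ with $G_n^{(M)}=-1$. This gives
\begin{equation}\label{I}
\dot q_n=q_n\big(\Delta F_n^{(0)}+\tfrac{r_0}2\big),
\end{equation}
where $r_0=a$ for $M=0$ and $r_0=0$ otherwise. The remaining coefficients of \eqref{zc} are the constraints
\begin{equation}\label{cI}
\begin{aligned}
F_n^{(k)}+F_{n+1}^{(k)}&=q_nG_n^{(k)},&&0\le k\le M,\\
G_{n+1}^{(k-1)}-G_{n-1}^{(k-1)}&=-q_n\big(\Delta F_n^{(k)}+\tfrac{r_k}2\big),&&1\le k\le M.
\end{aligned}
\end{equation}
Let $Y_n\in\mathbb R^{3M+1}$ consist of the nonconstant coefficients of $G_{n-1},F_n,G_n$. The constraints define an affine bijection $Y_n\mapsto Y_{n+1}$ which involves only $q_n$.

For the flow II$_M$ we take $r=a\lambda^{-M}$, and let $F_n,G_n$ contain the powers $\lambda^{-M},\dots,\lambda^{-1}$, with
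\[
F_n^{(-M)}=\tfrac12-\tfrac{2n+1}4a,\qquad G_n^{(-M)}=\frac{\beta_n}{q_n},\qquad \beta_n=1-(n+1)a .
\]
This gives
\begin{equation}\label{II}
\dot q_n=G_{n+1}^{(-1)}-G_{n-1}^{(-1)} .
\end{equation}
The constraints are the two equations \eqref{cI} for $-M<k\le-1$. Here we put $Y_n=(F_n^{(1-M)},\dots,F_n^{(-1)})\in\mathbb R^{M-1}$.

In both hierarchies the solutions of the constraints, for given $q$, are parametrized by the value of $Y_n$ at any one site. In \cite{ZX} they are written as infinite sums with constants of summation.

The flows I$_M$ and II$_M$ are equations (2.3) and (2.9) of \cite{ZX}, with $M=m+1$. One sign needs care. The recursion (2.2) of \cite{ZX} has $(E-1)B_{-1}$ where zero curvature requires $-(E-1)C_{-1}$, so for $M\ge1$ the flow printed there is I$_M$ with $a$ replaced by $-a$.

With this correction the relation with the negative Volterra hierarchy, obtained in \cite{ZX} for $a=0$, holds for every $a$. Let
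\[
\mathcal R=u_n+u_n(u_{n+1}E^2-u_{n-1}E^{-1})\Delta^{-1}u_n^{-1}
\]
be the Volterra recursion operator, and put $K^{(k)}=u_n\Delta(q_nG_n^{(k)})$. Equation \eqref{I} gives $\dot u=-K^{(0)}-r_0u$. Applying $u_n(E+1)q_n^{-1}$ to the second constraint gives $\mathcal RK^{(k-1)}=-K^{(k)}-r_ku$, with $\Delta^{-1}\Delta(qG)$ read as $qG$. Hence
\[
(-\mathcal R)^M\dot u_n=\frac1{q_n}-\frac1{q_{n+1}}-au_n .
\]
The right side is the first negative flow of \cite{PV} combined with the scaling symmetry. So I$_M$ is a nonisospectral negative Volterra flow (compare \cite{ZT}).

\section{Local conservation laws for the hierarchies I and II}
A sequence $\rho_n$ is \emph{local} if $\rho_n$ is a smooth function of $t,q_{n-K},\dots,q_{n+K}$, with $K$ independent of $n$. The explicit dependence on $n$ is arbitrary. A \emph{flux} $J_n$ is a sequence of the same kind which may also depend smoothly on $Y_n$. Put $D_t=\partial_t+\sum_k\dot q_k\partial_k$. A local sequence $\rho_n$ is a \emph{conserved density} if
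\begin{equation}\label{cl}
D_t\rho_n=J_{n+1}-J_n
\end{equation}
for some flux, identically in $t$, $q$ and $Y_n$. For II$_1$ there are no variables $Y_n$, and this is the classical definition.

We write $\rho\sim\rho'$ if $\rho_n-\rho'_n=\Delta\tau_n$ with $\tau_n$ local. Densities $\rho\sim0$ are trivial; they include all functions of $n$ and $t$ alone. Let $\mathcal C$ be the real vector space of conserved densities modulo trivial ones.

The variational derivative $\delta\rho/\delta q_k=\sum_l\partial_k\rho_l$ and the Hessian $h_{nk}=\sum_l\partial_n\partial_k\rho_l$ depend only on the class of $\rho$. After a shift we may assume that $\rho_n$ depends on $t,q_n,\dots,q_{n+N}$ only. We then say that $\rho$ has \emph{width} $N$. In this case $h_{nk}=0$ for $|n-k|>N$, and $h_{n,n+N}=\partial_n\partial_{n+N}\rho_n$.

If $N\ge1$ and $h_{n,n+N}$ vanishes for all $n$, then $\rho_n$ is the sum of a function without $q_n$ and a function without $q_{n+N}$. It is therefore equivalent to a sequence of width $N-1$. We call this \emph{lowering the width}.

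\subsection{Conservation laws derived from the nonisospectral problem}
Following \cite{ZX}, define power series in $\lambda$ by
\[
\kappa_n=q_n+\lambda\Gamma_n,\qquad\Gamma_{n+1}=1/\kappa_n,\qquad \ln\kappa_n=\sum_{j\ge0}\alpha_n^{(j)}\lambda^j .
\]
Thus $\alpha_n^{(0)}=\ln q_n$, $\alpha_n^{(1)}=u_{n-1}$ and $\alpha_n^{(2)}=-u_{n-1}u_{n-2}-\frac12u_{n-1}^2$. The chain rule gives
\begin{equation}\label{dk}
\partial_{n-j}\kappa_n=(-\lambda)^j(\kappa_{n-j}\cdots\kappa_{n-1})^{-2}.
\end{equation}
Hence, for $j\ge1$, the sequence $\theta^{[j]}_n=(-1)^{j+1}\alpha^{(j)}_{n+j}$ has width $j$, and
\begin{equation}\label{top}
\partial_n\partial_{n+j}\theta_n^{[j]}=(q_n\cdots q_{n+j})^{-2}.
\end{equation}
In particular the $\alpha^{(j)}$, $j\geq1$, are linearly independent modulo trivial sequences and sequences of width $0$.

\medskip\noindent{\bf Lemma 1.} {\it Put $\mathcal D=D_t+\lambda r\partial_\lambda$ and $Q_n=\lambda G_n\Gamma_n+F_n+\frac{2n+1}4r$. For both hierarchies, and also for $a=0$, we have $\mathcal D\ln\kappa_n=\Delta Q_n$.}

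\smallskip\noindent{\it Proof.} The vector $\gamma_n=(\Gamma_n,1)^T$ satisfies $U_n\gamma_n=\kappa_n\gamma_{n+1}$. Write $(\mathcal D-V_n)\gamma_n=-Q_n\gamma_n+(\varepsilon_n,0)^T$. Applying the operator identity $(\mathcal D-V_{n+1})U_n=U_n(\mathcal D-V_n)$ to $\gamma_n$, we obtain
\[
\mathcal D\kappa_n=\kappa_n\Delta Q_n+\lambda\varepsilon_n,\qquad\varepsilon_{n+1}=-\lambda\Gamma_{n+1}^2\varepsilon_n .
\]
The order of the pole of $\varepsilon_n$ at $\lambda=0$ is bounded uniformly in $n$. The second equation therefore forces $\varepsilon_n=0$. $\Box$

\medskip
For I$_M$ the lemma reads
\begin{equation}\label{aI}
D_t\alpha_n^{(j)}+a(j-M)\alpha_n^{(j-M)}=\Delta Q_n^{(j)},\qquad j\ge0,
\end{equation}
where the second term is absent if $j\le M$. For II$_M$ it reads
\begin{align}
D_t\alpha_n^{(j)}+a(j+M)\alpha_n^{(j+M)}&=\Delta Q_n^{(j)},&&j\ge0,\label{aII}\\
aj\,\alpha_n^{(j)}&=\Delta Q_n^{(j-M)},&&1\le j<M.\label{pot}
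\end{align}
A second identity follows directly from \eqref{zc}:
\begin{equation}\label{om}
\Delta\Omega_n=G_n\dot q_n-\tfrac r2(F_n+F_{n+1}),\qquad\Omega_n=\lambda G_{n-1}G_n+F_n^2 .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Let $a\ne0$. For {\rm I}$_M$ with $M\ge1$, a basis of $\mathcal C$ consists of $\ln q_n$, $q_n-an\ln q_n$ and
\begin{equation}\label{rho}
\rho_n^{[j]}=\sum_{0\le k<j/M}\frac{(at)^k}{k!}\prod_{i=1}^k(j-iM)\;\alpha_n^{(j-kM)},\qquad j\ge1 .
\end{equation}
For {\rm I}$_0$, a basis consists of $\ln q_n$, $q_n-an\ln q_n$, $e^{-at/2}q_n$ and $\rho_n^{[j]}=e^{jat}\alpha_n^{(j)}$, $j\ge1$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $a\ne0$. For {\rm II}$_M$, a basis of $\mathcal C$ consists of the three densities
\[
q_n,\qquad(-1)^nq_n,\qquad\beta_n\ln q_n ,
\]
unless $M=1$ and $n_0=1/a-1$ is an integer. In that case a basis consists of these three together with $\Theta_n\beta_n\ln q_n$ and $\Theta_n\big(1-(-1)^{n-n_0}\big)q_n$. Here $\Theta_n=1$ for $n>n_0$ and $\Theta_n=0$ otherwise.}

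\medskip
We first check that these densities are conserved. For I$_M$, equation \eqref{aI} shows that $\ln q_n$ has the flux $Q_n^{(0)}$. It also shows that $\rho^{[j]}_n$ has the flux $J_n^{[j]}$ obtained by replacing each $\alpha^{(i)}$ in $\rho^{[j]}$ by $Q^{(i)}$, because the terms coming from $\partial_t$ cancel the drift terms in pairs.

The coefficient of $\lambda^M$ in \eqref{om} is $\Delta\Omega_n^{(M)}=-\dot q_n-\frac a2(F_n^{(0)}+F_{n+1}^{(0)})$. Together with \eqref{I} this gives
\[
D_t(q_n-an\ln q_n)=-\Delta\Big(\Omega_n^{(M)}+a(n-\tfrac12)F_n^{(0)}+\tfrac14ar_0\,n(n-1)\Big).
\]
For $M=0$ it also gives $D_t(e^{-at/2}q_n)=-\Delta(e^{-at/2}F_n^2)$.

For II$_M$, the coefficient of $\lambda^{-M}$ in \eqref{om} is $D_t(\beta_n\ln q_n)=\Delta\Omega_n^{(-M)}$. Moreover, for any sequence $e_n$,
\begin{equation}\label{en}
e_n\dot q_n=\Delta\big(e_{n-1}G_n^{(-1)}+e_nG_{n-1}^{(-1)}\big)+(e_{n-1}-e_{n+1})G_n^{(-1)} .
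\end{equation}
In the exceptional case $G^{(-1)}_{n_0}=0$ and $\Omega^{(-1)}_{n_0+1}=0$, which accounts for the two extra densities.

Linear independence follows from \eqref{top} and, for the densities of width $0$, from their variational derivatives. It remains to prove that there are no other conserved densities.

\subsection{Completeness for the hierarchy I}
Let $\partial_k^+$ be the derivative in $q_k$ with $Y_k$ and the other $q$'s fixed. Let $\partial_k^-$ be the derivative with $Y_{k+1}$ and the other $q$'s fixed. Thus $\partial_k^+$ annihilates $Y_l$ for $l\le k$, and $\partial_k^-$ annihilates $Y_l$ for $l>k$.

Write $(A,F,G)=(G_{n-1},F_n,G_n)$. By \eqref{cI}, the operators $\partial_{n-1}^+$ and $\partial_n^-$ act on functions of $Y_n$ as the vector fields $R$ and $L$ given by
\begin{equation}\label{RL}
\begin{aligned}
RA^{(i)}&=0,&RF^{(i)}&=A^{(i)},&RG^{(i-1)}&=-2F^{(i)}-\tfrac{r_i}2,\\
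LG^{(i)}&=0,&LF^{(i)}&=G^{(i)},&LA^{(i-1)}&=-2F^{(i)}+\tfrac{r_i}2 .
\end{aligned}
\end{equation}
These do not involve $q$. We also have
\begin{equation}\label{dq}
\partial_k^+\dot q_k=2F^{(0)}_{k+1}+\tfrac{r_0}2,\qquad\partial_k^-\dot q_k=-2F^{(0)}_k+\tfrac{r_0}2 ,
\end{equation}
while $\partial_k^+\dot q_l=0$ for $l<k$ and $\partial_k^-\dot q_l=0$ for $l>k$.

For $\rho$ of width $N\ge0$, define its \emph{symbol} by $\sigma_n=(q_n\cdots q_{n+N})^2\partial_n\partial_{n+N}\rho_n$. By \eqref{dq},
\[
\partial_n^-\partial_{n+N}^+D_t\rho_n=\big(D_t+2F^{(0)}_{n+N+1}-2F^{(0)}_n+r_0\big)\partial_n\partial_{n+N}\rho_n .
\]
By \eqref{I}, $D_t\ln(q_n\cdots q_{n+N})^2=2F^{(0)}_{n+N+1}-2F_n^{(0)}+(N+1)r_0$. Therefore
\begin{equation}\label{sym}
(q_n\cdots q_{n+N})^2\,\partial_n^-\partial_{n+N}^+D_t\rho_n=(D_t-Nr_0)\sigma_n .
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\it Let $J_n$ be a flux such that $f_n=\Delta J_n$ depends only on $t,Y_n$ and $q_n,\dots,q_{n+N}$. Then $J_n$ depends only on $t,Y_n$ and the $q_l$ with $n\le l<n+N$. Moreover $\partial_n^-\partial_{n+N}^+f_n=0$.}

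\smallskip\noindent{\it Proof.} Let $J_n$ depend on $q_{n-K},\dots,q_{n+K'}$, and use the coordinates $(q,Y_n)$ in $f_n=J_{n+1}-J_n$. If $K\ge1$, then $q_{n-K}$ occurs only in $J_n$. If $K'\ge N$, then $q_{n+1+K'}$ occurs only in $J_{n+1}$. In either case the variable can be dropped, and iteration proves the first claim.

It follows that $\partial_{n+N}^+f_n=\partial^+_{n+N}J_{n+1}$. This is a function of $t,Y_{n+1},q_{n+1},\dots,q_{n+N}$; for $N=0$ it equals $RJ_{n+1}$. So $\partial_n^-$ annihilates it. $\Box$

\medskip
Given a $2$-periodic sequence $\chi_j$ and a solution of $d_j+d_{j+1}=q_j\chi_j$, put
\[
\xi=\sum_jq_j(d_{j+1}-d_j)\partial_j,\qquad\text{so that}\qquad \xi u_j=\frac{\chi_j}{q_{j+1}}-\frac{\chi_{j+1}}{q_j}.
\]

\medskip\noindent{\bf Lemma 3.} {\it A smooth function of $q_1,\dots,q_K$ which is annihilated by all the $\xi$ is constant.}

\smallskip\noindent{\it Proof.} For constant $\chi_0,\chi_1,d_1$, the operator $\xi$ is a polynomial vector field in $q_1,\dots,q_K$. Let $\mathfrak b$ be the Lie algebra of matrices $\left(\begin{smallmatrix}-f&g'\\ \lambda g&f\end{smallmatrix}\right)$ with $f,g,g'$ polynomial in $\lambda$. Say that a vector field $\eta$ \emph{lifts} $W\in\mathfrak b$ if there are $\mathfrak b$-valued functions $W_1=W,W_2,\dots,W_{K+1}$ of $q$ with
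\begin{equation}\label{lift}
\eta U_j=W_{j+1}U_j-U_jW_j,\qquad1\le j\le K .
\end{equation}
The field $\xi$ lifts $\left(\begin{smallmatrix}-d_1&\chi_0\\ \lambda\chi_1&d_1\end{smallmatrix}\right)$. If $\eta,\eta'$ lift $W,W'$, then $[\eta,\eta']$ lifts $[W',W]$, by means of the matrices $\eta W_j'-\eta'W_j+[W_j',W_j]$.

The matrices $e_{12}$ and $\lambda e_{21}$ generate a Lie algebra containing $\lambda^Ke_{21}$. Hence some $\eta$ in the Lie algebra generated by the $\xi$ lifts $\lambda^Ke_{21}$.

The entries of \eqref{lift} give $\eta q_j=q_j(q_jg_j-2f_j)|_{\lambda=0}$. If $\lambda^2$ divides $W_j$, it follows that $\eta q_j=0$ and $W_{j+1}=U_jW_jU_j^{-1}$. Since $\lambda U_j^{-1}$ is polynomial, induction shows that $\lambda^{K+1-j}$ divides $W_j$ for $j\le K$, that $\eta q_j=0$ for $j<K$, and that
\[
W_K=\lambda^KTe_{21}T^{-1},\qquad T=U_{K-1}\cdots U_1 .
\]
Now $\det T=(-\lambda)^{K-1}$ and $T_{22}|_{\lambda=0}=q_1\cdots q_{K-1}$. So $f_K(0)=0$ and $g_K(0)=(-1)^{K-1}(q_1\cdots q_{K-1})^2$, which gives
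\[
\eta=(-1)^{K-1}(q_1\cdots q_K)^2\partial_K .
\]
The function is therefore independent of $q_K$, and we conclude by induction on $K$. $\Box$

\medskip\noindent{\bf Lemma 4.} {\it Let $\tau$ be a smooth function of $t$ and finitely many $q_j$. Suppose that, for some constant $\nu$ and some site $k$,
\begin{equation}\label{l4}
(D_t-\nu)\tau=c(t)\Big(\frac{2G^{(0)}_{k+1}}{q_k}+2F^{(1)}_{k+1}+\frac{r_1}2\Big),
\end{equation}
where $F^{(1)}=r_1=0$ if $M=0$. Then $c=0$, and $\tau$ does not depend on $q$.}

\smallskip\noindent{\it Proof.} We first show that
\begin{equation}\label{xt}
\xi\tau=2c\,\chi_{k+1}/q_k\qquad\text{for all }\xi .
\end{equation}
If $M\ge1$, adding $(\chi,d)$ to $(G^{(0)},F^{(0)})$ preserves \eqref{cI} and adds $\xi$ to $D_t$. So \eqref{xt} follows from \eqref{l4}.

If $M=0$, this argument applies only with $\chi=0$. It shows that $\tau$ is invariant under the scaling $q_j\mapsto s^{(-1)^j}q_j$, so that $\tau$ is a function of $t$ and the $u_j$. Let $\chi^0,\chi^1$ be the indicator functions of the even and odd sites, with corresponding fields $\xi^0,\xi^1$. Since $G=-1$, equation \eqref{l4} becomes
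\[
\Big(\partial_t-\nu+\frac a2\sum q_j\partial_j\Big)\tau=\Big(\xi^0\tau-\frac{2c\chi^0_{k+1}}{q_k}\Big)+\Big(\xi^1\tau-\frac{2c\chi^1_{k+1}}{q_k}\Big).
\]
Under the scaling, the three terms are multiplied by $1$, $s$ and $s^{-1}$. Each of them therefore vanishes, which proves \eqref{xt}.

Let $\tau'$ be obtained from $\tau$ by replacing every $q_j$ by $q_{j+1}$. Then $\xi\tau'=2c\chi_k/q_{k+1}$. Hence all the $\xi$ annihilate $\tau'-\tau-2cu_k$, and by Lemma 3 this function is independent of $q$. On constant sequences $q_j\equiv x$ it equals $-2c/x^2$, so $c=0$. Lemma 3 now applies to $\tau$ itself. $\Box$

\medskip\noindent{\it Proof of Theorem 1.} Let $\rho$ be a conserved density of width $N$. By \eqref{sym} and Lemma 2, $(D_t-Nr_0)\sigma_n=0$. By Lemma 4 with $c=0$, we get $\sigma_n=b_ne^{Nr_0t}$ with constants $b_n$.

\smallskip
\emph{Step 1: reduction to width $0$.} Let $N\ge1$. The density $\tilde\rho_n=(-1)^{N+1}\rho^{[N]}_{n+N}$ has width $N$, symbol $e^{Nr_0t}$ and flux $\tilde J_n=(-1)^{N+1}J^{[N]}_{n+N}$. Lowering the width, we find $\rho_n\sim b_n\tilde\rho_n+\rho'_n$, where $\rho'$ has width $N-1$. Summation by parts shows that
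\[
f_n=D_t\rho'_n-(b_n-b_{n-1})\tilde J_n
\]
is the difference of a flux. It depends only on $t,Y_n,q_n,\dots,q_k$, where $k=n+N-1$. So $\partial_n^-\partial_k^+f_n=0$ by Lemma 2.

From the definition of $Q$ and from \eqref{RL},
\[
\partial_k^+Q_{k+1}=-\lambda G_{k+1}\kappa_k^{-2}+\lambda(RG_{k+1})\kappa_k^{-1}+G_k .
\]
On the right side, $\partial_n^-$ acts only on $\kappa_k$. By \eqref{dk},
\[
(q_n\cdots q_k)^2\partial_n^-\partial_k^+Q_{k+1}=(-1)^{N-1}\lambda^N\Big(\frac{2G^{(0)}_{k+1}}{q_k}+2F^{(1)}_{k+1}+\frac{r_1}2\Big)+O(\lambda^{N+1}).
\]
In particular, only the term $Q^{(N)}$ of $J^{[N]}$ contributes to $\partial_n^-\partial_k^+f_n$. Using \eqref{sym} for $\rho'$, we see that the symbol of $\rho'$ satisfies \eqref{l4} with $\nu=(N-1)r_0$ and $c=(b_n-b_{n-1})e^{Nr_0t}$.

By Lemma 4, $b_n$ does not depend on $n$. Subtracting a constant multiple of $\rho^{[N]}$ therefore lowers the width. By induction we may assume $N=0$.

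\smallskip
\emph{Step 2: densities of width $0$.} Now $q_n^2\partial_n^2\rho_n$ is a constant, so $\rho_n\sim c_n\ln q_n+e_n(t)q_n$ with constants $c_n$. By Lemma 2, $J_n=J_n(t,Y_n)$. Put $\epsilon_n=\dot e_n+r_0e_n/2$. Apply $\partial^+_{n-1}$ to \eqref{cl} at the site $n-1$, and $\partial_n^-$ to \eqref{cl} at the site $n$. Using \eqref{dq} we obtain
\begin{equation}\label{RJ}
\begin{aligned}
RJ_n&=c_{n-1}A^{(0)}+2e_{n-1}F^{(0)}+\epsilon_{n-1},\\
LJ_n&=c_nG^{(0)}+2e_nF^{(0)}-\epsilon_n .
\end{aligned}
\end{equation}

If $M=0$, then $A=G=-1$ and $R=L$. Hence $e_n=e(t)$ and $c_n-c_{n-1}=-(2\dot e+ae)$. The left side is constant, so $e=e'+e''e^{-at/2}$ and $c_n=c_0-ae'n$ with constants $e',e''$. This is the assertion for I$_0$.

Let $M\ge1$. Extend $A,F,G$ to series in $\lambda^{-1}$ by adjoining independent variables as coefficients of all negative powers of $\lambda$. For $k\ge0$ define derivations by
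\begin{align*}
R_k(A,F,G)&=\lambda^{-k}\big(0,\;A,\;-\lambda^{-1}(2F+(k+\tfrac12)r)\big),\\
L_k(A,F,G)&=\lambda^{-k}\big(-\lambda^{-1}(2F-(k+\tfrac12)r),\;G,\;0\big).
\end{align*}
Then $R_0$ and $L_0$ extend $R$ and $L$. Their commutator $S=[R_0,L_0]$ is given by $S(A,F,G)=\lambda^{-1}(-2A,-r,2G)$, and evaluation on $A,F,G$ shows that
\begin{equation}\label{comm}
[S,R_k]=-2R_{k+1},\qquad[S,L_k]=2L_{k+1}.
\end{equation}
Let $\omega$ be the coefficient of $\lambda^M$ in $\lambda AG+F^2$. It equals $-A^{(-1)}-G^{(-1)}$ plus a function of $Y_n$, and it satisfies $R_0\omega=-\frac a2A^{(0)}$ and $L_0\omega=\frac a2G^{(0)}$. Put
\[
\Phi=J_n+e_nA^{(-1)}+e_{n-1}G^{(-1)}-\frac{c_n+c_{n-1}}2F^{(0)}-\frac{c_n-c_{n-1}}a\,\omega .
\]
By \eqref{RJ}, $R_0\Phi=\epsilon_{n-1}$ and $L_0\Phi=-\epsilon_n$, and these depend on $t$ only. Hence $S\Phi=0$, and \eqref{comm} gives $R_k\Phi=L_k\Phi=0$ for all $k\ge1$.

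Now $\Phi$ equals $xA^{(-1)}+yG^{(-1)}$ plus a function of $t$ and $Y_n$, where
\[
x=e_n+\frac{c_n-c_{n-1}}a,\qquad y=e_{n-1}+\frac{c_n-c_{n-1}}a .
\]
The equations $R_M\Phi=0$ and $L_M\Phi=0$ read
\[
y\big(2F^{(M)}+(M+\tfrac12)a\big)=-\frac{\partial\Phi}{\partial F^{(0)}}=x\big(2F^{(M)}-(M+\tfrac12)a\big).
\]
Since $F^{(M)}$ is a free variable and $a\ne0$, we get $x=y=0$. So $e_n$ is a constant $e$, and $c_n=c_0-aen$. That is, $\rho_n\sim c_0\ln q_n+e(q_n-an\ln q_n)$. $\Box$

\subsection{Completeness for the hierarchy II}
For a numerical sequence $w_n$, let $X$ be the derivation with $Xq_n=w_{n+1}/q_{n+1}-w_{n-1}/q_{n-1}$. The choice $w=\beta$ gives II$_1$. The choice $w=1$ gives the Volterra flow, for which Lemma 1 with $a=0$ shows that $X\alpha^{(j)}\sim0$.

Put $p_n=w_n/q_n^2$. If $\rho$ has Hessian $h$, then the Hessian $\tilde h$ of $X\rho$ satisfies
\begin{equation}\label{hess}
\tilde h_{nk}=Xh_{nk}+p_k(h_{n,k+1}-h_{n,k-1})+p_n(h_{n+1,k}-h_{n-1,k}),\qquad n<k .
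\end{equation}
Let $\rho$ have width $N$, and put $s_n=h_{n,n+N}$. Then $\tilde h_{nk}=0$ for $k>n+N+1$, and
\begin{equation}\label{h1}
\tilde h_{n,n+N+1}=p_ns_{n+1}-p_{n+N+1}s_n .
\end{equation}
Where the $w$'s do not vanish, write $s_n=\sigma_np_n\cdots p_{n+N}$ and, for $N\ge1$, $h_{n,n+N-1}=\sigma'_np_n\cdots p_{n+N-1}$. Define $\tilde\sigma,\tilde\sigma'$ in the same way from $\tilde h$, with $N+1$ in place of $N$. Then \eqref{hess} gives
\begin{align}
\tilde\sigma_n&=\Delta\sigma_n,\label{s1}\\
\tilde\sigma'_n&=\Delta\sigma'_n+X\sigma_n-2\sigma_n\sum_{j=n}^{n+N}X\ln q_j\qquad(N\ge1).\label{s2}
\end{align}
We shall use repeatedly that a local sequence with zero difference on a half-line depends there on $t$ only. Indeed, its distant terms have no variable $q_j$ in common.

\medskip\noindent{\it Proof of Theorem 2 for $M=1$.} Take $w=\beta$. A conserved density satisfies $\tilde h=-\partial_th$. On a half-line where $\beta_n\ne0$, equation \eqref{s1} gives $\sigma_n=\sigma(t)$. If $N\ge1$, equation \eqref{s2} then gives
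\[
\Delta\sigma_n'+\dot\sigma=2\sigma\sum_{j=n}^{n+N}X\ln q_j .
\]
But $X\ln q_n=\beta_{n+1}u_n-\beta_{n-1}u_{n-1}\sim-au_n$. Taking the variational derivative far inside the half-line yields $a(N+1)\sigma=0$.

If $\beta_n$ never vanishes, this proves $s_n=0$ for all $n$. If $\beta_{n_0}=0$, it proves $s_n=0$ for $n>n_0$ and for $n<n_0-N$. The remaining $s_n$ vanish by \eqref{h1}, applied successively at $n=n_0,n_0-1,\dots,n_0-N$. So the width can be lowered to $0$.

For $N=0$, equations \eqref{h1} and \eqref{s1} give $\rho_n\sim c_n(t)\beta_n\ln q_n+e_n(t)q_n$. Here $c_n$ is independent of $n$, except that it may take different values on the two sides of $n_0$. By \eqref{en},
\[
0\sim D_t\rho_n\sim\dot c_n\beta_n\ln q_n+\dot e_nq_n+(e_{n-1}-e_{n+1})\beta_n/q_n .
\]
The variational derivative vanishes only if $\dot c_n\beta_n=\dot e_n=0$ and $\beta_n(e_{n+1}-e_{n-1})=0$. These conditions give exactly the densities in the theorem. $\Box$

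\medskip
Now let $M\ge2$ and $w=1$. Put $P_n^{[j]}=Q_n^{(j-M)}/(aj)$ for $1\le j<M$. By \eqref{pot}, $\Delta P^{[j]}_n=\alpha_n^{(j)}$. The difference $Q_n^{(k)}-F_n^{(k)}$ involves only nearby $q$'s and the $F_n^{(i)}$ with $i<k$. So the vector $P_n$ can replace $Y_n$ as a coordinate. At fixed $q$, the derivative $\partial/\partial P^{[j]}$ is the same at every site.

\medskip\noindent{\bf Lemma 5.} {\it If a local sequence $f_n$ equals $\Delta J_n$ for some flux, then $f\sim\sum_{j=1}^{M-1}c_j(t)\alpha^{(j)}$.}

\smallskip\noindent{\it Proof.} The sequence $I_n=\partial J_n/\partial P^{[i]}$ satisfies $I_{n+1}=I_n$. Differentiate $I_0=I_n$ with respect to $q_k$ at fixed $P_0$, where $0\ll k\ll n$. Since $P^{[j]}_n=P^{[j]}_0+\sum_{l=0}^{n-1}\alpha^{(j)}_l$, we get
\[
\sum_{j=1}^{M-1}\frac{\partial I_0}{\partial P^{[j]}}\,\frac{\delta\alpha^{(j)}}{\delta q_k}=0 .
\]
The coefficients $\partial I_0/\partial P^{[j]}$ do not involve the $q$'s near $k$. Differentiating in $q_{k+M-1},\dots,q_{k+1}$ in turn and using \eqref{top}, we find that they all vanish. So $I_n$ is local, and hence equals a function $c_i(t)$. Thus $J_n-\sum c_iP_n^{[i]}$ is local. $\Box$

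\medskip\noindent{\bf Lemma 6.} {\it Let $\rho$ be local, and suppose that $X\rho$ is equivalent to a finite sum $\sum_{j\ge1}c_j(t)\theta^{[j]}$. Then
\begin{equation}\label{form}
\rho_n\sim\sum_{j\ge0}b_j(t)\alpha_n^{(j)}+b(t)\beta_n\ln q_n+e_n(t)q_n,\qquad e_{n+2}=e_n ,
\end{equation}
where the sum is finite.}

\smallskip\noindent{\it Proof.} Let $\rho$ have width $N$. Comparison of Hessians shows that $c_j=0$ for $j>N+1$. Put $c=c_{N+1}$. By \eqref{top} and \eqref{s1}, $\sigma_n=cn+d$ with $d=d(t)$.

Suppose $N\ge1$, and let $\hat\sigma'$ be the quantity $\sigma'$ for $\theta^{[N+1]}$. Since $X\theta^{[N+1]}\sim0$ and $X\ln q_j=u_j-u_{j-1}$, equation \eqref{s2} gives $\Delta\hat\sigma'_n=2(u_{n+N+1}-u_{n-1})$. Therefore
\[
\hat\sigma'_n=2(u_{n-1}+\dots+u_{n+N})+\text{const}\sim2(N+2)u_n .
\]
Equation \eqref{s2} for $\rho$ itself reads
\[
c\hat\sigma'_n+c_N=\Delta\sigma'_n-2(cn+d)(u_{n+N}-u_{n-1}).
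\]
The left side is equivalent to $2c(N+2)u_n$, and the right side to $2c(N+1)u_n$. Hence $c=0$. Subtracting $d\,\theta^{[N]}$ from $\rho$ now lowers the width and preserves the hypothesis.

For $N=0$ we have $\rho_n\sim-(cn+d)\ln q_n+e_n(t)q_n$. Then $X\rho_n\sim cu_n+(e_{n-1}-e_{n+1})/q_n$, and this must be equivalent to $c\theta^{[1]}_n=cu_n$. So $e_n$ is $2$-periodic. Finally, $cn+d$ is a combination of $\beta_n$ and $1$, because $a\neq0$. $\Box$

\medskip\noindent{\it Proof of Theorem 2 for $M\ge2$.} Increasing $P^{[M-1]}$ by $1$ increases $F_n^{(-1)}$ by $a(M-1)$, and increases $G_n^{(-1)}$ by $2a(M-1)/q_n$. The lower coefficients do not change. Differentiating \eqref{cl} in $P^{[M-1]}$ therefore gives
\[
2a(M-1)X\rho_n=\Delta\big(\partial J_n/\partial P^{[M-1]}\big).
\]
By Lemmas 5 and 6, $\rho$ has the form \eqref{form}. We know that $\beta_n\ln q_n$, $q_n$ and $(-1)^nq_n$ are conserved. So by \eqref{aII}, the local sequence
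\[
\sum_j\dot b_j\alpha_n^{(j)}-a\sum_j(j+M)b_j\alpha_n^{(j+M)}+\dot b\,\beta_n\ln q_n+\dot e_nq_n
\]
is the difference of a flux. By Lemma 5 it is equivalent to a combination of $\alpha^{(1)},\dots,\alpha^{(M-1)}$.

Suppose $N$ is the largest index with $b_N\not\equiv0$. Then the coefficient of $\alpha^{(N+M)}$ is $-a(N+M)b_N\not\equiv0$, which contradicts linear independence. So all the $b_j$ vanish, and then $\dot b=\dot e_n=0$. $\Box$

\medskip\noindent{\bf Remark 1.} One may prefer to fix the nonlocal fields by convergent sums, $P_n^{[j]}=\text{const}-\sum_{l\ge n}\alpha_l^{(j)}$, in the manner of \cite{ZX}. For real analytic $\rho$ and $J$, Theorem 2 is unchanged. Indeed, the functions $\delta\alpha^{(j)}/\delta q_k$ are linearly independent. So by varying $q$ near $M-1$ distant and well separated sites, we can move $P_n$ over an open set while the nearby $q$'s stay fixed. Then \eqref{cl} extends to all $P_n$ by analyticity.

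\medskip\noindent{\bf Remark 2.} The finite range of the densities is essential in Theorem 2. Consider a solution on a compact time interval for which all $q_n$ lie in a compact subset of $(0,\infty)$ and the coefficients of $V_n$ grow at most polynomially in $|n|$. Let $\lambda(t)>0$ solve $\dot\lambda=\lambda r$.

The continued fraction for $\Gamma_n$ converges, and $\lambda\Gamma_n\Gamma_{n+1}=1-q_n\Gamma_{n+1}\le\vartheta<1$. By \eqref{dk}, $\partial_{n-j}\kappa_n$ is exponentially small in $j$. Hence $\varepsilon_n$ in the proof of Lemma 1 is polynomially bounded, and its recursion again gives $\varepsilon_n=0$. So the functions $\ln\kappa_n(\lambda(t))$ form a one-parameter family of conserved densities with exponentially decaying tails.

\medskip\noindent{\bf Example 1.} The flow I$_0$ is
\[
\dot q_n=q_n\big(F_{n+1}-F_n+\tfrac a2\big),\qquad F_n+F_{n+1}=-q_n .
\]
Its first density of positive width is $e^{at}u_{n-1}$, with flux $-e^{at}/q_{n-1}$. For I$_1$, formula \eqref{rho} begins with
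\[
\alpha_n^{(1)},\qquad\alpha_n^{(2)}+at\,\alpha_n^{(1)},\qquad\alpha_n^{(3)}+2at\,\alpha_n^{(2)}+a^2t^2\alpha_n^{(1)} .
\]

\medskip\noindent{\bf Example 2.} The flow II$_1$ is the $n$-dependent discrete KdV equation
\[
\dot q_n=\frac{1-(n+2)a}{q_{n+1}}-\frac{1-na}{q_{n-1}} .
\]
The density $\beta_n\ln q_n$ has the flux $\beta_{n-1}\beta_nu_{n-1}$, and the fluxes of $(\pm1)^nq_n$ are given by \eqref{en}. For $1/a\notin\mathbb Z$ these three span all local conservation laws. For $a=0$, by contrast, every $\alpha^{(j)}$ is conserved.

\section{Conclusions}
We have determined the local conservation laws of every nonisospectral flow in the two hierarchies of Zhu and Xue. For the first hierarchy the densities containing time integrals can be replaced by local ones, and Theorem 1 gives the full list. For the second hierarchy no such replacement exists. There the local conserved densities form a space of dimension three, or five in one degenerate case, and none of the basis densities is among those given in \cite{ZX}.

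The two cases differ in whether the vector field $\lambda r(\lambda)\partial_\lambda$ vanishes at $\lambda=0$, the point at which the Riccati expansion is local. The second hierarchy still has its Lax pair and the densities of Remark 2. We have not treated mixed flows, in which $r$ contains both positive and negative powers of $\lambda$, nor densities that themselves depend on the nonlocal fields.

\end{document}
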